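\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\dv}{{\rm dv}_g}

\begin{document}
\title{The Calder\'on problem on Riemann surfaces by steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillarmou and Tzou that, on a given compact Riemann surface with boundary, the Cauchy data of $\Delta+V$ determine $V$. The proof compares two solutions with the same Cauchy data along a short arc through a saddle point of the phase. It needs no Morse functions, Carleman estimates, stationary phase or boundary determination, and it applies to complex potentials in $L^p$, $p>2$. One further lemma extends the result to all $p>1$.
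\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Ca} asked whether the conductivity of a body can be found from measurements on its boundary. We consider the Schr\"odinger form of this question on a surface. Let $(M_0,g)$ be a smooth compact connected oriented Riemannian surface with non-empty boundary, and let $\Delta_g$ be its positive Laplacian. For a complex potential $V\in L^p(M_0)$, $p>1$, the Cauchy data space is
\[
\mc{C}:=\{(u|_{\pl M_0},\pl_\nu u)\,;\ u\in H^1(M_0),\ (\Delta_g+V)u=0\}\subset H^{1/2}(\pl M_0)\times H^{-1/2}(\pl M_0).
\]
Here the outward normal derivative is defined by Green's formula,
\begin{equation}\label{green}
\langle \pl_\nu u,\phi\rangle=\int_{M_0}\big(g(du,d\phi)+Vu\phi\big)\,\dv,\qquad \phi\in C^\infty(M_0).
\end{equation}
The problem is to decide whether $\mc{C}$ determines $V$.

For domains in $\rr^n$, $n\geq 3$, uniqueness is due to Sylvester--Uhlmann \cite{SU}. In the plane, Nachman \cite{Na} treated potentials coming from a conductivity, and Bukhgeim \cite{Bu} removed this structural assumption by using solutions with a quadratic phase. Uniqueness for planar $L^p$ potentials was proved for $p>2$ by Bl\aa sten--Imanuvilov--Yamamoto \cite{BIY} and for $p>4/3$ by Bl\aa sten--Tzou--Wang \cite{BTW}. The range $p>1$ was reached recently by C\^arstea--Wang \cite{CW} and by Feizmohammadi \cite{Fe}.

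On Riemann surfaces, Henkin--Michel \cite{HM} studied conductivities, and Guillarmou--Tzou \cite{GT1} proved uniqueness for real potentials of class $C^2$. The same authors then treated partial data \cite{GT2}, and potentials in $W^{1,p}$, $p>2$, together with a connection \cite{GT3}. Ma \cite{Ma} obtained uniqueness in $L^p$ for $p>4/3$. C\^arstea--Liimatainen--Tzou \cite{CLT} recover the surface as well, and appeal to \cite{GT2} for the potential.

The purpose of this note is a short proof of the following statement, which contains the main theorem of \cite{GT1}.

\begin{theorem}\label{main}
Let $V_1,V_2\in L^p(M_0)$, $p>2$, be complex potentials with Cauchy data spaces $\mc{C}_1,\mc{C}_2$. If $\mc{C}_1=\mc{C}_2$, then $V_1=V_2$.
\end{theorem}

Zero is allowed to be a Dirichlet eigenvalue. When it is not, the hypothesis says that the Dirichlet-to-Neumann maps agree. Remark \ref{classes} shows that using more regular solutions in the definition of $\mc{C}$ makes no difference.

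The proofs in \cite{GT1,GT2,GT3} insert two solutions with a holomorphic Morse phase into an integral identity over $M_0$, and extract $V_1-V_2$ at a critical point by stationary phase. The main term has size $h$, so every error must be shown to be $o(h)$. The other critical points and the boundary must also be controlled. Most of the work goes into these steps.

We integrate over an arc instead. Take one solution $u_1=e^{\Phi/h}(1+o(1))$ for $V_1$, and let $u_2$ be a solution for $V_2$ with the same Cauchy data. Inverting $\pl$ and $\db$ gives, uniformly on $M_0$,
\[
u_1-u_2=e^{\Phi/h}\,o(1),\qquad d(u_1-u_2)=e^{\Phi/h}\big(Y+o(1)\big),
\]
where $Y$ is a $\db$-primitive of $\frac{i}{2}(V_1-V_2)\dv$ that does not depend on $\Phi$. On an arc where $\Phi=-t^2$, the function $u_1-u_2$ is exponentially small at both ends, while its derivative is a Gaussian times $Y+o(1)$. This forces $Y$ to vanish at the saddle point. No rate of convergence is needed, so compactness replaces the quantitative estimates. Critical points away from the arc play no role, so $\Phi$ can be built from the square of any non-constant holomorphic function.

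Several ingredients are borrowed. The solution $u_1$ is of Bukhgeim's type \cite{Bu}. Its construction on a surface from inverses of Cauchy--Riemann operators and a Neumann series follows \cite{GT3}, which is the closest earlier proof. Phases that are not Morse appear, for another purpose, in \cite{CLT}. That equal Cauchy data make $u_2$ solve the same kind of integral equation as $u_1$ is a classical observation, see \cite{Na}. A primitive of $V_1-V_2$ is also the object shown to vanish in \cite{Fe}, there by linear phases, a $\db$-equation in the frequency and unique continuation. What appears to be new, even in the plane, is the integration along the arc, which removes the need for rates.

The proof of Theorem \ref{main} occupies Sections \ref{secCR}--\ref{secrec}. It uses only Sobolev embeddings and standard elliptic theory. In Section \ref{secLp} we add one lemma and obtain the following extension, which we have not found in the literature for surfaces.

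\begin{theorem}\label{rough}
Theorem \ref{main} holds for every $p>1$.
\end{theorem}

\section{Cauchy--Riemann Operators on a Riemann Surface}\label{secCR}

\subsection{Riemann surfaces}
We embed $M_0$ in its double $M$, extend $g$ smoothly, and set $B:=M\setminus M_0$. The metric makes $M$ a closed connected Riemann surface. We write $d=\pl+\db$, so that $d=\db$ on $(1,0)$-forms and $d=\pl$ on $(0,1)$-forms. On functions, $\db\pl u=-\pl\db u=-\frac{i}{2}(\Delta_gu)\,\dv$. Hence $(\Delta_g+V_j)u=0$ is the equation
\begin{equation}\label{eq}
\db\pl u=uQ_j,\qquad Q_j:=\tfrac{i}{2}V_j\,\dv.
\end{equation}
The same symbols $L^r$, $W^{k,r}$, $C^0$ are used for spaces of functions and of forms.

We recall the elliptic theory that we need. Let $A$ be an elliptic operator of order $m$ on $M$, with smooth coefficients, and let $1<r<\infty$. Then $Av\in L^r$ implies $v\in W^{m,r}$, and $A:W^{m,r}(M)\to L^r(M)$ is Fredholm. The kernels of $A$ and of its formal adjoint $A^*$ consist of smooth sections, and the range of $A$ is the annihilator of $\ker A^*$.

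We fix once and for all a non-constant holomorphic function $z$ on a neighbourhood of $M_0$. Its existence is classical, and here is the usual argument. Let $\zeta$ be a holomorphic coordinate centred at a point $q\in B$, and let $\chi$ be a cutoff in this chart equal to $1$ near $q$. The forms $\zeta^{-k}\db\chi$, $k\geq1$, are smooth and $\db$ has finite-dimensional cokernel. So some non-trivial finite combination $\sum c_k\zeta^{-k}\db\chi$ equals $\db v$ with $v\in C^\infty(M)$. Then $z:=\chi\sum c_k\zeta^{-k}-v$ is holomorphic on $M\setminus\{q\}$ and has a pole at $q$. Note that $dz$ has only finitely many zeros in $M_0$.

\subsection{Two-sided inverses}
The next lemma provides a substitute for the Cauchy transform.

\begin{lemma}\label{inverse}
Let $A$ be either $\pl$ acting on functions or $\db$ acting on $(1,0)$-forms. There is a linear operator $A^{-1}$, bounded from $L^r(M_0)$ to $W^{1,r}(M_0)$ for every $1<r<\infty$, such that
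\begin{itemize}
\item[(i)] $AA^{-1}F=F$ in the interior of $M_0$, for all $F\in L^r(M_0)$;
\item[(ii)] $A^{-1}Av=v$ on $M_0$, for all $v\in W^{1,r}(M)$ vanishing on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $A$ is elliptic. The elements of $\ker A$ and $\ker A^*$ are constants, holomorphic $1$-forms or constant multiples of $\dv$. A non-zero element therefore cannot vanish on $B$, and the $L^2(B)$ inner product is positive definite on both spaces. It follows that
\[
X:=\Big\{v\in W^{1,r}(M)\,;\ \int_B\langle v,k\rangle\,\dv=0\ \text{ for all }k\in\ker A\Big\}
\]
is a closed complement of $\ker A$, and that $1_B\ker A^*$ is a complement of the range of $A$. Thus $F\in L^r(M_0)$, extended by zero, has a unique decomposition
\[
F=Av+1_Bk,\qquad v\in X,\quad k\in\ker A^*,
\]
and $v$ depends boundedly on $F$. By uniqueness, $v$ does not depend on $r$. Set $A^{-1}F:=v|_{M_0}$. Property (i) is clear. If $v$ vanishes on $B$, then $v\in X$ and $Av$ vanishes on $B$, which gives (ii).
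\end{proof}

We denote by $R$ this inverse of $\pl$ on functions, and by $T$ this inverse of $\db$ on $(1,0)$-forms. The operator $\bar TF:=\overline{T\bar F}$ has the same properties for $\pl$ on $(0,1)$-forms.

\section{Complex Geometric Optics Solutions}\label{secCGO}

In this section and the next, $p>1$ is arbitrary unless stated otherwise. Let $\Phi$ be any non-constant holomorphic function on a neighbourhood of $M_0$. For $h>0$ put
\[
e_h:=e^{(\Phi-\bar\Phi)/h},\qquad |e_h|=1.
\]
All limits are taken as $h\to0$ with $\Phi$ fixed. The only fact about oscillatory integrals that we use is the Riemann--Lebesgue lemma:
\begin{equation}\label{RL}
\int_{M_0}e_hF\,\dv\to0\qquad\text{for every }F\in L^1(M_0).
\end{equation}
Indeed, one integration by parts proves this when $F$ is smooth and supported away from $\pl M_0$ and from the finitely many zeros of $d\Phi$. Such $F$ are dense in $L^1$.

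\begin{lemma}\label{soft}
Let $r>2$ and let $K$ be $R$ or $\bar T$. Then $\|K(e_hF)\|_\infty\to0$, uniformly for $F$ in any compact subset of $L^r(M_0)$.
\end{lemma}

\begin{proof}
For fixed $F$, we have $e_hF\to0$ weakly in $L^r$ by \eqref{RL}. The operator $K:L^r\to W^{1,r}\subset C^0$ is compact into $C^0$, so $\|K(e_hF)\|_\infty\to0$. The operators $F\mapsto K(e_hF)$ are bounded from $L^r$ to $C^0$ uniformly in $h$, so the convergence is uniform on compact sets.
\end{proof}

Since $p>1$, we can fix $r>2$ such that $W^{1,p}(M_0)$ embeds compactly in $L^r(M_0)$. For a $2$-form $F\in L^p(M_0)$, define
\[
S_hF:=e_h^{-1}R(e_hTF)\ \in W^{1,r}(M_0)\subset H^1(M_0)\cap C^0(M_0).
\]
We have $e^{\Phi/h}S_hF=e^{\bar\Phi/h}R(e_hTF)$. Since $\pl$ commutes with $e^{\bar\Phi/h}$ and $\db$ commutes with $e^{\Phi/h}$, Lemma \ref{inverse}(i) gives
\begin{equation}\label{rightinv}
\db\pl\big(e^{\Phi/h}S_hF\big)=\db\big(e^{\Phi/h}TF\big)=e^{\Phi/h}F.
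\end{equation}

\begin{proposition}\label{cgo}
For $j=1,2$ and small $h$, the equation
\begin{equation}\label{inteq}
f_j=1+S_h(f_jQ_j)
\end{equation}
has a unique solution $f_j\in C^0(M_0)$, and $\|f_j-1\|_\infty\to0$. The function $e^{\Phi/h}f_j$ belongs to $H^1(M_0)$ and solves \eqref{eq}.
\end{proposition}

\begin{proof}
The set $\{T(fQ_j)\,;\ \|f\|_\infty\leq1\}$ is bounded in $W^{1,p}$, hence relatively compact in $L^r$. By Lemma \ref{soft}, the norm of $f\mapsto S_h(fQ_j)$ on $C^0(M_0)$ tends to $0$. A Neumann series gives the first assertion, and \eqref{rightinv} gives the second.
\end{proof}

\section{Recovery of the Potential}\label{secrec}

From now on we assume $\mc{C}_1=\mc{C}_2$. With $f_1,f_2$ as in Proposition \ref{cgo}, set
\[
w_h:=e^{\Phi/h}(f_1-f_2),\qquad \rho_h:=f_1Q_1-f_2Q_2.
\]

\begin{proposition}\label{difference}
For small $h$, we have $w_h\in W^{2,p}(M_0)$ and
\begin{equation}\label{dw}
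dw_h=e^{\Phi/h}\,T\rho_h-e^{\bar\Phi/h}\,\bar T(e_h\rho_h).
\end{equation}
\end{proposition}

\begin{proof}
Let $u_1:=e^{\Phi/h}f_1$, and let $u_2\in H^1(M_0)$ be a solution for $V_2$ with the same Cauchy data. Extend $w:=u_1-u_2$ by zero. Then $w\in H^1(M)$, and \eqref{green} shows that
\[
\db\pl w=1_{M_0}(u_1Q_1-u_2Q_2)\qquad\text{on }M.
\]
Since $H^1$ embeds in every $L^t$ with $t<\infty$, the right-hand side is in $L^s$ for some $s>1$. So $w\in W^{2,s}(M)\subset C^0(M)$, and $u_2$ is continuous on $M_0$. The right-hand side is therefore in $L^p$, and $w\in W^{2,p}(M)$.

Write $u_2=e^{\Phi/h}f$ and $\rho:=f_1Q_1-fQ_2$, so that $\db\pl w=e^{\Phi/h}\rho$ on $M_0$. Then
\[
\db\big(e^{-\Phi/h}\pl w\big)=\rho,\qquad
\pl\big(e^{-\bar\Phi/h}\db w\big)=-e_h\rho,\qquad
\pl\big(e^{-\bar\Phi/h}w\big)=e_h\,e^{-\Phi/h}\pl w.
\]
The three expressions in parentheses, extended by zero to $B$, belong to $W^{1,p}(M)$. Lemma \ref{inverse}(ii) therefore gives
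\begin{equation}\label{three}
e^{-\Phi/h}\pl w=T\rho,\qquad e^{-\bar\Phi/h}\db w=-\bar T(e_h\rho),\qquad e^{-\bar\Phi/h}w=R(e_hT\rho).
\end{equation}
The last identity says that $f_1-f=S_h(f_1Q_1-fQ_2)$. Subtracting it from \eqref{inteq} with $j=1$, we get $f=1+S_h(fQ_2)$. Hence $f=f_2$ by uniqueness, so $w=w_h$ and $\rho=\rho_h$. The first two identities in \eqref{three} now give \eqref{dw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $p>2$, the $(1,0)$-form $Y:=T(Q_1-Q_2)$ is continuous. Let $x_0$ be an interior point of $M_0$ with $dz(x_0)\neq0$, and take
\[
\Phi:=-\big(z-z(x_0)\big)^2.
\]
Near $x_0$ the function $z$ is a coordinate, and we write $Y=y\,dz$. For a small fixed $\delta>0$, let $\gamma:[-\delta,\delta]\to M_0$ be the arc through $x_0$ given by $z(\gamma(t))=z(x_0)+t$. Then $\Phi(\gamma(t))=\bar\Phi(\gamma(t))=-t^2$.

Since $f_1,f_2\to1$ uniformly, $\rho_h\to Q_1-Q_2$ in $L^p$. Thus $T\rho_h\to Y$ uniformly, and $\bar T(e_h\rho_h)\to0$ uniformly by Lemma \ref{soft}. The function $w_h\in W^{2,p}$ is of class $C^1$, and \eqref{dw} yields
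\[
\frac{d}{dt}\,w_h(\gamma(t))=e^{-t^2/h}\big(y(\gamma(t))+o(1)\big),
\]
with $o(1)$ uniform in $t$. On the other hand, $w_h(\gamma(\pm\delta))=o(e^{-\delta^2/h})$ by the definition of $w_h$. Integrating in $t$ and dividing by $\sqrt{\pi h}$, we find
\[
y(x_0)=\lim_{h\to0}\frac{1}{\sqrt{\pi h}}\int_{-\delta}^{\delta}e^{-t^2/h}\,y(\gamma(t))\,dt
=\lim_{h\to0}\frac{w_h(\gamma(\delta))-w_h(\gamma(-\delta))}{\sqrt{\pi h}}=0.
\]
The form $Y$ does not depend on $x_0$, and the admissible points $x_0$ are dense. So $Y=0$, and $Q_1-Q_2=\db Y=0$.
\end{proof}

\begin{remark}\label{classes}
In \cite{GT1} the Cauchy data are written as smooth functions, while the proof uses $H^2$ solutions. Our definition is that of \cite{GT3}. For bounded $V$, the hypothesis of Theorem \ref{main} also holds if the data agree for $H^2$ solutions only, or only for solutions with smooth Dirichlet trace.

Indeed, by the Fredholm alternative, the traces of $H^1$ solutions form a closed subspace of finite codimension in $H^{1/2}(\pl M_0)$, and its smooth elements are therefore dense in it. A solution can be chosen to depend boundedly and linearly on its trace, and the solutions with zero trace form a finite-dimensional space. Hence $\mc{C}$ is closed, and it is the closure of the data of solutions with smooth Dirichlet trace. These solutions are in $H^2$. For real $V$ one may also restrict to real solutions, by taking real and imaginary parts.
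\end{remark}

\section{Potentials in $L^p$, $p>1$}\label{secLp}

To prove Theorem \ref{rough} we may assume $1<p<2$. Propositions \ref{cgo} and \ref{difference} still apply, but $Y$ need not be continuous. We show that the Gaussian average along $\gamma$ still converges for almost every choice of the saddle point.

Let $U$ be an open set, relatively compact in the interior of $M_0$, such that $z$ is a coordinate near $\overline U$ and maps $U$ onto a disc. We identify $U$ with this disc, and a $2$-form on $U$ with its coefficient with respect to $d\bar z\wedge dz$. For $a\in U$, let $E_a$ be the weighted $L^p$ space of $2$-forms on $M_0$ with norm
\[
\|F\|_a:=\big\|(1+1_U|z-a|^{-1})F\big\|_{L^p(M_0)}.
\]
Fix $\delta>0$ such that $D:=\{|z-a|<\delta\}$ has closure in $U$. For $F\in E_a$, write $TF=y\,dz$ on $U$. Then $y\in W^{1,p}(U)$ has a trace on the horizontal diameter of $D$, and we set
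\[
G_h(F):=\frac{1}{\sqrt{\pi h}}\int_{-\delta}^\delta e^{-t^2/h}\,y(a+t)\,dt.
\]

\begin{lemma}\label{gauss}
The functionals $G_h$ converge in norm to a bounded linear functional $\ell$ on $E_a$. If $a$ is a Lebesgue point of $y$, then $\ell(F)=y(a)$.
\end{lemma}

\begin{proof}
Let $k$ be the planar Cauchy transform of $1_UF/(z-a)$. Then $\pl_{\bar z}k=F/(z-a)$ on $U$, and $\|k\|_{W^{1,p}(U)}\leq C\|F\|_a$ by the Calder\'on--Zygmund inequality. The function $H:=y-(z-a)k$ is holomorphic on $U$, with $\|H\|_{L^p(U)}\leq C\|F\|_a$. Put $\ell(F):=H(a)$. By Cauchy's estimates, $\ell$ is bounded and
\[
y=\ell(F)+(z-a)\tilde y,\qquad \|\tilde y\|_{W^{1,p}(D)}\leq C\|F\|_a,
\]
where $\tilde y:=k+(H-H(a))/(z-a)$. The first term contributes $(1+o(1))\ell(F)$ to $G_h(F)$. By the trace theorem and H\"older's inequality, the second contributes at most
\[
C\,\big\|h^{-1/2}\,t\,e^{-t^2/h}\big\|_{L^{p'}(\rr)}\|F\|_a=C'h^{1/(2p')}\|F\|_a,\qquad p'=\frac{p}{p-1}.
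\]
This proves the convergence. Finally, $\tilde y\in W^{1,p}(D)\subset L^2(D)$. The mean of $|y-\ell(F)|$ over the disc $\{|z-a|<\eta\}$ is at most the $L^2$ norm of $\tilde y$ on that disc, which tends to $0$ with $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Write $Y:=T(Q_1-Q_2)=y\,dz$ on $U$. Since $p<2$, Fubini's theorem shows that $Q_1,Q_2\in E_a$ for almost every $a\in U$. Fix such an $a$ which is also a Lebesgue point of $y$, and take $\Phi=-(z-a)^2$.

The fundamental theorem of calculus along the segment $[a-\delta,a+\delta]$ holds for $w_h\in W^{2,p}\subset C^0$, by density of smooth functions and the trace theorem. So \eqref{dw} gives
\[
G_h(\rho_h)-\overline{G_h\big(\overline{e_h\rho_h}\big)}=\frac{w_h(a+\delta)-w_h(a-\delta)}{\sqrt{\pi h}}\to0.
\]
Since $f_1,f_2\to1$ uniformly, $\rho_h\to Q_1-Q_2$ in $E_a$. By \eqref{RL}, it follows that $\overline{e_h\rho_h}$ is bounded and tends weakly to $0$ in $E_a$. By Lemma \ref{gauss}, the left-hand side above tends to $\ell(Q_1-Q_2)=y(a)$. Hence $y=0$ almost everywhere in $U$, and $Q_1-Q_2=\db Y=0$ in $U$. Countably many such sets $U$ cover the interior of $M_0$ apart from the zeros of $dz$, so $V_1=V_2$.
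\end{proof}

\end{document}
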